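\documentclass{article}
\usepackage{amsmath,amssymb}
\font\cyr=wncyr10
\newcommand{\Sha}{\mbox{\cyr X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\kb}{\bar k}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Jac}{\mathop{\rm Jac}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{center}
\begin{Large}
Elkies's Mordell-Weil lattices in characteristic~2:\\
discriminants and automorphisms in every rank
\end{Large}

\vspace*{2ex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{3ex}

\textbf{Introduction.}
For each positive integer~$n$, Elkies~\cite{E1} obtained a lattice of rank
$2^{n+1}$ from the elliptic curve $y^2+y=x^3+t^{2^n+1}$ in characteristic~$2$.
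He bounded its discriminant from above and its minimal norm from below, and so
set several records for sphere packing. The exact invariants were then found one
case at a time. The main theorem of~\cite{E3} treats $n=6$. It lists the Selmer
group, deduces that the Tate-\v Safarevi\v c group is trivial and the discriminant
is~$2^{120}$, and determines the minimal norm and kissing number. Among the
closing questions of that paper are whether the bound on the minimal norm is always
attained, and whether the known automorphisms are the only ones when $n\geq4$.

Here we treat all $n$ together. We find the image of the descent map, the
discriminant, and the order of the Tate-\v Safarevi\v c group, which is trivial
exactly when $n\leq8$. We show that each lattice comes from the Barnes-Wall lattice
of the same rank by an explicit rescaling of its $2$-adic components. From this
we answer the question on automorphisms affirmatively for every $n\geq4$, and in
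particular for the lattice of rank~$128$. The question on minimal norms is
answered only in part. The bound is attained for $n=7$, which gives the exact
density in dimension~$256$, and it is asymptotically sharp along a set of
integers~$n$ of density~$1$. We do not decide whether it is attained for any
$n\geq8$, and we compute no new kissing numbers.

In place of the descent of~\cite{E3} we split a Dieudonn\'e module into eigenlines
and follow Frobenius around each cycle of them. This method is due to
Dummigan~\cite{Dummigan}, who used it for the lattices that Gross~\cite{Gross}
attached to Hermitian curves; see also Ulmer~\cite{Ulmer}. Densities for Elkies's
lattices with $n\leq11$ are tabulated in~\cite{CS}, and we claim no novelty for the
individual discriminants in that range. The Barnes-Wall lattice enters through the
property that Griess~\cite{Griess} calls commutator density. Hu and Nebe~\cite{HN}
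have used its spin modules to construct other lattices. Our last step on
automorphisms is an elementary case of the arguments with involutions familiar
from~\cite{Suzuki,Gold}.

\vspace*{2ex}
\textbf{Statement of results.}

Put $q=2^n$ and $\chi=\lfloor(q+4)/6\rfloor$. Let $\nu$ be $0$ for even~$n$ and
$1$ for odd~$n$. Let $k=\F_{q^2}$ and $K=k(t)$, and let $E/K$ be the curve
\be
y^2+y=x^3+t^{q+1}+a_6,
\label{E}
\ee
where $a_6\in k$ has absolute trace $1-\nu$. Write $M$ for $E(K)$ with the canonical
height as norm, $\Delta$ for its discriminant, and $N\subseteq M$ for the narrow
Mordell-Weil lattice. A star denotes the dual lattice.

We start from the following facts, for which see~\cite{E1}. Every point over
$\kb(t)$ is already in~$M$, so in studying $M$ we may work over~$\kb$ and take $a_6=0$.
Consider the curves
\[
C:\ u^2+u=t^{q+1},\qquad E_0:\ Y^2+Y=X^3
\]
over $\F_2$. Sending $(x,y)$ to the map $(t,u)\mapsto(x,y+u)$ identifies $M$ with
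$\Hom_{\kb}(\Jac(C),E_0)$, which is free of rank~$2q$. The norm of a point is the
degree of this map, namely $\deg x$. The Frobenius endomorphism $\phi$ of~$E_0$ acts
on~$M$, doubles norms, and satisfies $\phi^2=-2$. Its image is the kernel of the
homomorphism
\[
\epsilon:M\to K/K^2,\qquad (x,y)\mapsto x\bmod K^2 .
\]
The only bad fiber is at $t=\infty$, of type II for even~$n$ and ${\rm I}_0^*$ for
odd~$n$. Hence $N$ consists of the vectors of even norm, has index $4^\nu$, and has
minimal norm at least~$2\chi$. The formula of Birch and Swinnerton-Dyer holds
for~$E$ by \cite{Milne,Illusie}. The $L$-function is $(1-q^{2-2s})^{2q}$ and the
Tamagawa number is~$4^\nu$, so the formula reads
\be
|\Sha(E)|\,\Delta=2^{2n(\chi-1)-2\nu}.
\label{BSD}
\ee
Inner products on $M$ lie in $\frac12\Z$, so (\ref{BSD}) shows that $M$ is unimodular
at every odd prime.

For $1\leq i\leq q$, write $i-1$ with $n$ binary digits. Let $s_j(i)$ be the number
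of $0$'s minus the number of $1$'s among the first $j$ digits from the left. Set
\be
r(i)=\max_{0\leq j\leq n}|2s_j(i)-s_n(i)|,
\label{r}
\ee
so that $r(i)\leq n$ and $r(i)\equiv n\bmod2$. Call $i$ a {\em bridge} if
$0\leq s_j(i)\leq s_n(i)$ for $0\leq j\leq n$.

We regard $1,\dots,q$ as the nonzero residues mod $q+1$, and let $o$ run over their
orbits under doubling. We shall see that $r$ takes a single value $r(o)$ on each orbit.
The group $\mu_{q+1}$ acts on~$M$ through $t\mapsto\zeta t$. If a lattice~$L$ is stable
under this group, $L_o$ denotes the summand of $L\otimes\Z_2$ that belongs to the
characters $\zeta\mapsto\zeta^i$ with $i\in o$.

\textbf{Theorem.}
{\em
i) $M\otimes\Z_2$ is the orthogonal sum of the $M_o$. The rank of $M_o$ is $2|o|$, and
$M_o^*=\phi^{2-r(o)}M_o$.

\noindent
ii) The group $\epsilon(M)$ is represented by the polynomials $\sum x_it^i$, summed
over the bridges~$i$, such that $x_{i'}=x_i^{2^l}$ whenever $i,i'$ are bridges (possibly
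equal) with $i'\equiv2^li\bmod q+1$.

\noindent
iii) Let $\tau(m)$ be the sum of the divisors $\rho$ of~$m$ with $m/\rho$ odd. Then
\be
\log_2\Delta=4\sum_{0\leq j<n/2}\tau(n-2j)\binom nj-(2+\nu)q,
\label{disc}
\ee
and $|\Sha(E)|$ is given by (\ref{BSD}). The group $\Sha(E)$ is trivial if and only if
$n\leq8$. As $n\to\infty$ we have $\log_2\Delta\sim q\sqrt{\pi^3n/8}$ and
$\log_2|\Sha(E)|\sim nq/3$.

\noindent
iv) $M$ has a sublattice $B$ of\/ $2$-power index, stable under $\mu_{q+1}$ and similar to
the Barnes-Wall lattice of rank~$2q$, such that for every~$o$
\be
M_o=\phi^{-(n-r(o))/2}B_o .
\label{MB}
\ee
v) For $n\geq4$ the lattices $M$ and $N$ have the same automorphism group. It is generated by
the automorphisms of $C$ and $E_0$ together with Galois conjugation, and has order
\be
48\,n\,(q^3+q^2).
\label{order}
\ee
vi) For $n=7$ the minimal norm of $N$ is $44$, and its normalized center density is
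\be
11^{128}/2^{148}=2^{294.807+}.
\label{delta}
\ee
For any $n$ with an odd divisor $l<n$, the minimal norm of $N$ lies between $2\chi$ and
$(1+2^{-l})\,q/3$.
}

The first values in (iii) are these:
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\log_2\Delta&-2&0&4&16&48&120&292&672&1516&3360&7324&15856\\
\log_2|\Sha|&0&0&0&0&0&0&0&0&12&40&176&512
\end{array}
\]
For $n\leq8$, part (ii) therefore describes the whole Selmer group of~$\phi$. When $n=6$ the
bridges, grouped by orbit, are $\{21,19,11\}$, $\{17,3\}$, $\{13\}$, $\{9\}$, $\{5\}$, $\{1\}$.
The orbit of $13$ has four elements and the others have twelve. This recovers the polynomials
found in~\cite{E3}.

\vspace*{2ex}
\textbf{Proof of parts (i) through (iii): descent, discriminant, and $\Sha$}

Since $\lfloor qi/(q+1)\rfloor=i-1$, the digits of $i-1$ are the first $n$ binary digits of the
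fraction $i/(q+1)$. Use the remaining digits to define $s_j(i)$ for all $j\geq0$. Then $s_1(i)$
is $1$ for $i\leq q/2$ and $-1$ otherwise, and
\[
s_j(2i)=s_{j+1}(i)-s_1(i),\qquad s_j(-i)=-s_j(i),\qquad s_{n+j}(i)=s_n(i)-s_j(i).
\]
The last identity holds because $2^n\equiv-1\bmod q+1$. It shows that the walk
$j\mapsto s_j(i)$ has period dividing $2n$, and that $r(i)$ is its maximum minus its minimum.
So $r$ is constant on orbits. Put $\alpha(i)=-\min_js_j(i)$. Then
\be
\alpha(2i)=\alpha(i)+s_1(i),\qquad \alpha(i)+\alpha(-i)=r(i),
\label{alpha}
\ee
and $i$ is a bridge exactly when $\alpha(i)=0$. Every orbit contains a bridge. For a bridge the
first and last digits of $i-1$ are~$0$, so $i$ is odd and $i\leq q/2$.

Let $W$ be the ring of Witt vectors of~$\kb$, and $D=H^1_{\rm cris}(C/\Z_2)\otimes W$, with its
semilinear Frobenius~$F$. We use its standard properties~\cite{Oda,Illusie}. We have
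$2D\subseteq FD$ and $D/2D=H^1_{\rm dR}(C_{\kb})$, and the kernel of $F$ on $D/2D$ is
$H^0(\Omega^1)$. The cup product $\langle\ ,\ \rangle$ is perfect and alternating, and
$\langle Fm,Fm'\rangle$ is twice the Frobenius conjugate of $\langle m,m'\rangle$.

The forms $t^{i-1}dt$ with $1\leq i\leq q/2$ are a basis of $H^0(\Omega^1)$, and $H^1({\cal O})$
is dual to this space. So $D=\bigoplus_{i=1}^qWd_i$, where $\zeta$ acts on $d_i$ by the
Teichm\"uller lift of~$\zeta^i$. Galois conjugation squares both the automorphism $\zeta$ and the
eigenvalue, so it preserves each line $Wd_i$. We may thus take $d_i$ to be defined over~$\Z_2$.
Then $d_i$ reduces to $t^{i-1}dt$ for $i\leq q/2$, and
\be
Fd_i\in2^{(1+s_1(i))/2}\,\Z_2^\times\,d_{2i}.
\label{Fd}
\ee
Moreover $\langle d_i,d_{i'}\rangle$ is a unit if $i'\equiv-i$, and is zero otherwise.

Choose $e\in H^1_{\rm cris}(E_0/\Z_2)$ with nonzero image in $H^1({\cal O})$. Then $F^2e=-2e$,
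the class $Fe$ reduces to $dX$, and $e,Fe$ is a basis. Put $\Phi=-F^2/2$. For abelian varieties
over a finite field of characteristic~$2$, Tate's theorem identifies $\Hom\otimes\Z_2$ with the
homomorphisms of Dieudonn\'e modules~\cite{WM}. Thus $f\mapsto f^*e$ gives
\[
M\otimes\Z_2=\{m\in D:\Phi m=m\},
\]
with $\phi$ acting as~$F$. (Nothing is added in passing from $\F_{q^4}$ to~$\kb$, because over
$\F_{q^4}$ the Frobenius endomorphisms of $\Jac(C)$ and $E_0$ both equal~$q^2$.)

A $W$-lattice that $\Phi$ maps onto itself has a basis of fixed vectors. Hence $M$ spans over~$W$
the largest such lattice in~$D$, which we call~$D^0$. By (\ref{Fd}), $\Phi^jd_i$ is a unit times
$2^{s_{2j}(i)/2}d_{4^ji}$. The least value of $s_{2j}(i)$ is $-2\lfloor\alpha(i)/2\rfloor$. This
proves the case $l=0$ of
\be
F^lD^0=\bigoplus_i2^{\lfloor(\alpha(i)+l)/2\rfloor}Wd_i\qquad(l\in\Z),
\label{D0}
\ee
and the other cases follow from (\ref{alpha}) and (\ref{Fd}). In particular $M_o$ has rank $|o|$
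over $W(\F_4)$, and so rank $2|o|$ over~$\Z_2$. The $M_o$ are mutually orthogonal because $o=-o$.

On vectors fixed by $\Phi$, the form $h(m,m')=\langle m,Fm'\rangle/\langle e,Fe\rangle$ is
Hermitian over $W(\F_4)$. Pullback by $f$ multiplies cup products by $\deg f$, so $h(m,m)$ is the
norm of~$m$. The inner product is therefore $\frac12\Tr h$. As $W(\F_4)$ is unramified over~$\Z_2$,
a fixed vector $m=\sum c_id_i$ of $D\otimes\Q$ lies in $M^*\otimes\Z_2$ exactly when
$\langle m,FD^0\rangle\subseteq2W$. By (\ref{D0}) and (\ref{alpha}), this says that each $c_i$ has
valuation at least
\[
1-\Bigl\lfloor\frac{\alpha(-i)+1}2\Bigr\rfloor=\Bigl\lfloor\frac{\alpha(i)+2-r(i)}2\Bigr\rfloor .
\]
Comparison with (\ref{D0}) gives (i).

If $m=f^*e$ comes from the point $(x,y)$, then $Fm=\sum c_id_i$ reduces to $f^*dX=dx$. By
(\ref{D0}) with $l=1$, the residue $x_i$ of $c_i$ vanishes unless $i$ is a bridge. So $x$ is
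congruent modulo squares to $\sum x_it^i$. If $i$ and $i'\equiv2^li$ are both bridges, then
$s_l(i)=0$ and $l$ is even. Since $Fm$ is fixed by $\Phi^{l/2}$, (\ref{Fd}) gives
$x_{i'}=x_i^{2^l}$. These relations leave $2^{|o|}$ choices for each orbit, or $2^q$ in all. But
$\epsilon(M)\cong M/\phi M$ has $2^q$ elements, which proves~(ii).

We turn to (iii). Since $[M_o:\phi M_o]=2^{|o|}$, part (i) yields
\be
\log_2\Delta=\sum_{i=1}^q\,(r(i)-2).
\label{sumr}
\ee
For $m\equiv n\bmod2$ put $b(m)=\binom n{(n-m)/2}$. Let $\rho\geq1$ with $\rho\equiv n\bmod2$.
Then $r(i)<\rho$ exactly when the shifted walk $s_j(i)+(\rho-s_n(i))/2$, $0\leq j\leq n$, stays
strictly between $0$ and~$\rho$. This walk runs from some integer $a$ to $\rho-a$, and every
walk of this kind with steps $\pm1$ comes from just one~$i$. The reflection principle counts them:
\[
\sum_{a=0}^{\rho-1}\,\sum_{l\in\Z}\bigl(b(\rho-2a+2l\rho)-b(\rho+2l\rho)\bigr)
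=q-2\rho\sum_{l>0\ {\rm odd}}b(l\rho).
\]
Here we have included the term $a=0$, which vanishes. Each $r(i)+\nu$ is twice the number of
admissible $\rho\leq r(i)$, so
\be
\sum_{i=1}^q(r(i)+\nu)=4\sum_{l>0\ {\rm odd}}\ \sum_\rho\rho\,b(l\rho).
\label{double}
\ee
Collecting the terms with $l\rho=n-2j$ gives (\ref{disc}).

For fixed $l$, the normal approximation to $b$ shows that the inner sum in (\ref{double}) is
asymptotic to $l^{-2}q\sqrt{n/2\pi}$. That sum is also $O(l^{-2}q\sqrt n)$ uniformly in~$l$, because
$b(m)=O(qn^{-1/2}e^{-m^2/4n})$. Since $\sum_{l\ \rm odd}l^{-2}=\pi^2/8$, the estimate for $\Delta$
follows, and (\ref{BSD}) then gives the one for~$\Sha$.

For $n\leq8$, formulas (\ref{BSD}) and (\ref{disc}) give $|\Sha|=1$. To handle all larger~$n$, call a
residue $i$ {\em small}\/ if $0<i<(q+1)/6$. There are $\chi-1$ small residues. Let $\kappa(i)$ count
the $j\bmod2n$ for which $2^ji$ is small. Then (\ref{BSD}) and (\ref{sumr}) give
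\be
\log_2|\Sha|=\sum_{i=1}^q\bigl(\kappa(i)-r(i)+2\bigr)-2\nu.
\label{sha}
\ee
If the walk of $i$ stays positive after time $0$ until it reaches~$3$, then the digits of $i/(q+1)$
begin with $0(01)^a00$ for some $a\geq0$. Such an $i$ is small, since $1/6=0.0010101\ldots$ in binary.

Now follow any walk from a minimum to a maximum, within one period. If $r(i)\geq3$, the last
visits to the lowest $r(i)-2$ levels occur at times $j$ for which $2^ji$ is small. So no term of the
sum in (\ref{sha}) is negative. For odd~$n$, the two residues $\pm(q+1)/3$ have $r=1$, and their terms
cancel the $-2\nu$. Finally let $n\geq9$, and let $i-1$ have digits $0^31^30^{n-6}$. Its walk has a
minimum at time $0$ and a maximum at time~$n$. It also takes three upward steps starting at time $n+3$.
Hence $\kappa(i)>r(i)-2$, and $\Sha$ is nontrivial.

\vspace*{2ex}
\textbf{Parts (iv) and (v): the Barnes-Wall lattice and automorphisms}

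We first set out the automorphisms found in~\cite{E1}. If $b\in k$ and $c^2+c=b^{q+1}$, then
\[
(t,u)\mapsto\Bigl(t+b,\ u+c+\sum_{j=0}^{n-1}(b^qt)^{2^j}\Bigr)
\]
is an automorphism of~$C$. Its square adds $\Tr_{\F_q/\F_2}(b^{q+1})$ to~$u$. The same formula with
$n=1$ gives the quaternion group of automorphisms of~$E_0$. Both $u\mapsto u+1$ and $Y\mapsto Y+1$ act
on $M$ as $-1$. So the central product $P$ of these two groups acts on~$M$. We have
$V:=P/\{\pm1\}=k\oplus\F_4$, and an element $p$ above $v$ has square $(-1)^{Q(v)}$, where
\[
Q(b,b')=\Tr_{\F_q/\F_2}(b^{q+1})+b'^3 .
\]
This quadratic form is nondegenerate, so $P$ is extraspecial of order $8q^2$. Such a group has just one
irreducible representation that is nontrivial on its center, and this has degree~$2q$. It must be
$M\otimes\Q$. In particular, representatives for $V$ form a basis of $\End(M\otimes\Q)$.

The group $T=\mu_{q+1}\times\mu_3$ acts on $M$ by scaling $t$ and~$x$, and Galois conjugation $\sigma$ acts by
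squaring coefficients. They normalize~$P$. On $V$ the group $T$ acts by multiplications and $\sigma$ by squaring.
They generate a subgroup $\Gamma$ of $O(V)$ of order $3(q+1)\cdot2n$. An isometry of $M\otimes\Q$ that normalizes
$P$ and is trivial on $V$ induces an inner automorphism of~$P$, and so lies in $P$ by Schur's lemma. Thus
$G_0=\langle P,T,\sigma\rangle$ satisfies $G_0/P=\Gamma$, and its order is~(\ref{order}).

Let $\Lambda$ be the ring spanned by $P$ in $\End(M)$, and $I$ the ideal generated by all $p-1$. We claim that
\be
I^{l+2}=2I^l\qquad(l\geq2n+2).
\label{I}
\ee
If $p^2=-1$ then $(p-1)^2=-2p$, so $2\in I^2$. For the other inclusion, lift a basis of $V$ to
$p_1,\dots,p_{2n+2}$. Then $I^{l+2}$ is spanned by the words of length at least $l+2$ in the letters $p_a-1$.
Squares and commutators of these letters lie in $2\Lambda$. Each such word has a repeated letter, and on moving
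two copies of it together we see that the word lies in~$2I^l$.

From here on, a {\em lattice} means a $P$-stable lattice in $M\otimes\Q$ that agrees with $M$ at all odd primes.
By (\ref{I}), the lattice $B=I^{2n+2}M$ satisfies $I^2B=2B$. So it belongs to a chain of lattices $B[j]$, $j\in\Z$, with
\[
B[0]=B,\qquad B[j+1]=I\,B[j],\qquad B[j+2]=2B[j].
\]
All of them are stable under~$G_0$. If $p^2=-1$, then $p-1$ maps each $B[j]$ into $B[j+1]$, and its square maps
$B[j]$ onto $B[j+2]$. Hence $(p-1)B[j]=B[j+1]$. Take $p\in\Aut(E_0)$. In the Hurwitz order $\End(E_0)$ the elements
$p-1$ and $\phi$ differ by a unit, so $B[j]=\phi^jB$.

Put $S=B[0]/B[1]\oplus B[1]/B[2]$. Scaling by powers of~$2$ identifies every $B[j]/B[j+1]$ with one of the two
summands. Then $p-1$ induces an operator $c(v)$ on $S$ that exchanges the summands. It depends only on the image
$v$ of~$p$, and is additive in~$v$. Since $(p-1)^2/2$ is $-p$ or $1-p$ according as $p^2=-1$ or~$1$, we get $c(v)^2=Q(v)$.
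So $S$ is a module of dimension $2q$ for the Clifford algebra of~$V$, which is a matrix algebra of that size. It is
therefore the spin module, and each summand is irreducible under the operators $c(v)c(v')$; see~\cite{Chev}.

It follows that {\em every lattice $L$ with $I^2L=2L$ is one of the $B[j]$.} Indeed, take the largest $j$ with
$L\subseteq B[j]$. Since $L$ is stable under all $\frac12(p-1)(p'-1)$, it maps onto $B[j]/B[j+1]$. Thus $B[j]=L+IB[j]$.
By iteration $B[j]=L+2^aB[j]$ for all~$a$, so $L=B[j]$.

We apply this twice. The Barnes-Wall lattice $L$ of rank $2q$ carries the same rational representation of~$P$, and
satisfies $IL=(p-1)L$ for $p$ of order~$4$ \cite{Griess}. As $p-1$ normalizes~$P$, this gives $I^2L=2L$. The
$P$-invariant form is unique up to a scalar, and so is a $P$-stable lattice at each odd prime. Hence $L$ is similar
to one of the $B[j]$, and so to all of them. Next, $I\,B[j+1]^*\subseteq B[j]^*$ for all~$j$, so $I^2B^*=2B^*$.
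Hence $B^*=\phi^aB$ for some integer~$a$.

The quotient $M_o/\phi M_o$ has order $2^{|o|}$, so it is irreducible under $\mu_{q+1}$. The argument just used for
$L$ then shows that $B_o=\phi^{e(o)}M_o$ for some integer $e(o)$. By~(i),
\[
B_o^*=\phi^{2-r(o)-2e(o)}B_o,
\]
so $r(o)+2e(o)$ does not depend on~$o$. After renumbering the chain we have $e(o)=(n-r(o))/2$. This proves~(iv).

For (v), assume $n\geq4$, let $L$ be $M$ or~$N$, and let $G=\Aut(L)$. We first show that {\em the normalizer of $P$
in $G$ is~$G_0$.} This normalizer preserves $I^{2n+2}L$, hence every $B[j]$, and it acts on $S$ compatibly with~$c$.
By (i) and~(iv),
\[
M_o^*=\phi^{2-(n+r(o))/2}B_o .
\]
By (\ref{r}), $r(i)=n$ exactly when the digits of $i-1$ change at most once. There are $2n$ such~$i$, so they form the
orbit $o_1$ of~$1$. Thus $M^*\subseteq B[2-n]$, and the image $U$ of $M^*$ in $B[2-n]/B[3-n]$ is the component of~$o_1$.

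The same is true of $N^*$. For odd~$n$, the three points $(\omega t^{(q+1)/3},0)$ with $\omega^3=1$ have odd norm and
sum zero, so they represent the nonzero classes of $M/N$. Hence $N$ differs from $M$ only at $o=\{\pm(q+1)/3\}$, where
$N_o=\phi M_o$. There $N_o^*=\phi^{(1-n)/2}B_o$, and $(1-n)/2>2-n$. So in both cases the normalizer preserves~$U$.

Now extend scalars to~$\kb$. Then $V$ has a basis of vectors $v_a$ ($a\bmod2n$) and $w_a$ ($a\bmod2$), on which
$\zeta\in\mu_{q+1}$ acts by $\zeta^{2^a}$ and by~$1$ respectively. They form hyperbolic pairs $\{v_a,v_{a+n}\}$ and
$\{w_0,w_1\}$. The spin module is a sum of lines $S_A$, where $A$ runs over the sets containing one vector from each
pair. The operator $c(v)$ kills $S_A$ if $v\in A$. If the basis vector $v$ is not in~$A$, then $c(v)$ maps $S_A$ onto
the line obtained by putting $v$ in place of its partner. In a given summand of~$S$, the $v_a$ in $A$ determine
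which $w_a$ is in~$A$.

It follows that $\zeta$ acts on $S_A$ with exponent $\theta+\frac12\sum_{v_a\in A}2^a$ mod $q+1$, for some
constant~$\theta$. The sums $\sum_{a=0}^{n-1}\pm2^a$ run once through the nonzero residues. The trivial character does
not occur in~$S$, so $\theta=0$. The exponent $-2^a$ then belongs to the set with $n$ consecutive indices starting at~$a$.
With $w_0,w_1$ suitably named, we obtain
\be
U\otimes\kb=\bigoplus_{a\bmod2n}S_{A_a},\qquad A_a=\{v_a,v_{a+1},\dots,v_{a+n-1},w_a\}.
\label{U}
\ee

The algebraic group $O(V\otimes\kb)$ acts projectively on $S\otimes\kb$. Let $H$ be the stabilizer of~(\ref{U}), with
its reduced structure. It contains the diagonal maximal torus~${\cal T}$. A closed connected subgroup of a reductive group
that contains a maximal torus is generated by that torus and the root subgroups it contains \cite[13.20]{Borel}. Here the
root subgroups act by $1+\lambda c(v)c(v')$, where $v,v'$ are basis vectors from different pairs. So $H$ contains no root
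subgroup if the following holds: any two basis vectors from different pairs lie in some $A_a$ such that replacing them by their
partners gives none of the sets~$A_{a'}$.

A replacement of two $v$'s gives some $A_{a'}$ only if they are the first two or the last two of $v_a,\dots,v_{a+n-1}$.
For nonadjacent indices this never happens. For adjacent indices, choose $a$ to put them in positions $2$ and~$3$.
A replacement of one $v$ and one $w$ gives some $A_{a'}$ only if the $v$ is first or last. So put it in position $2$
or~$3$, whichever makes $A_a$ contain the given~$w$. Both choices work because $n\geq4$.

The identity component of $H$ is therefore~${\cal T}$, and $H$ permutes the lines spanned by our basis of $V\otimes\kb$.
If $\gamma\in H$ is defined over~$\F_2$, its permutation commutes with Frobenius, which acts as a $2n$-cycle times a
transposition. After multiplying by a power of $\sigma$ we may assume that $\gamma$ fixes each line $\kb v_a$. Since it
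permutes the sets $A_a$ up to scalars, it also fixes $\kb w_0$ and $\kb w_1$. Then $\gamma\in{\cal T}(\F_2)=T$. So the normalizer
of $P$ has image $\Gamma$ in $O(V)$, and equals~$G_0$.

It remains to show that {\em $P$ is normal in~$G$.} We need two properties of~$\Gamma$, both of which hold because $|T|$ is odd.
Its Sylow $2$-subgroups are cyclic. Each of its involutions is conjugate to~$\sigma^n$, and so has a fixed space of codimension
at least $n$ in~$V$.

Suppose that $V$ is not normal in $G/\{\pm1\}$. Choose a conjugate $V'\neq V$ for which $Z=V\cap V'$ is as large as possible.
Let $J$ be the centralizer of $Z$ in $G/\{\pm1\}$. The letters $X,X'$ will denote conjugates of $V$ that contain~$Z$. These lie in~$J$
and are permuted by it, and any two of them meet exactly in~$Z$. Consequently:
\begin{quote}
$(*)$ An element of $J/Z$ that conjugates some nontrivial element of $X/Z$ into $X/Z$ normalizes~$X$.
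\end{quote}

First, if $X\neq X'$ then no nontrivial $b\in X'/Z$ normalizes~$X$. Suppose one does. By $(*)$ its centralizer in $X/Z$
normalizes~$X'$. That centralizer thus embeds in~$\Gamma$, and being elementary abelian it has order at most~$2$. An involution of
an $\F_2$-vector space fixes a subspace of at least half the dimension, so $\dim X/Z\leq2$. Then $b$ induces on $X$ an involution
of a copy of~$\Gamma$ that fixes the subspace~$Z$, of codimension at most~$2$. This is impossible.

Second, if $X\neq X'$ and $a\in X/Z$, $b\in X'/Z$ are nontrivial, then $ab$ has odd order. Otherwise take a counterexample in which
the order $2l$ of $ab$ is least. By the first step $bXb\neq X$, so if $l$ were even then $a,bab$ would be a smaller counterexample.
Hence $l$ is odd. The involution $z=(ab)^l$ commutes with $a$ and~$b$, and $az$ is conjugate to~$b$. By $(*)$ the element $az$
normalizes~$X$, so by the first step it lies in $X/Z$. Then $z\in X/Z$, and $(*)$ shows that $b$ normalizes~$X$, a contradiction.

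Thus all nontrivial elements of $V/Z$ are conjugate in $J/Z$, each being conjugate to any nontrivial $b\in V'/Z$. By $(*)$ the
normalizer of $V$ in $J$ permutes them transitively. This normalizer preserves~$Q$, and a finite group has equally many orbits on a
finite vector space and on its dual. So it is also transitive on the nonzero vectors of~$Z^\perp$, and $Q$ is constant on them. If
the constant is $0$, then $Z^\perp\subseteq Z$ is fixed pointwise and has dimension~$1$. If it is~$1$, then $Z^\perp$ is anisotropic
and has dimension $1$ or~$2$.

Let $\tilde Z$ be the preimage of $Z$ in~$P$. Its commutant in $\End(M\otimes\Q)$ is spanned by the preimage of~$Z^\perp$. So the
commutant is $\Q\times\Q$, or $\Q(\sqrt{-1})$, or the rational Hamilton quaternions. Take nontrivial $a\in V/Z$ and $b\in V'/Z$, and lift
$ab$ to an element $g\in G$ of odd order. It centralizes $\tilde Z$ up to signs, so its square centralizes $\tilde Z$, and hence so
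does $g$ itself. In the first two cases this forces $g=1$. In the third, $P=\tilde Z\,Q_8$, where the quaternion group $Q_8$ spans the
commutant. For each $p\in Q_8$ the element $gp$ has finite order, and so has integral reduced trace. Hence $g$ has norm~$1$ and
coordinates in $\frac12\Z$. It is then a Hurwitz unit, and normalizes~$Q_8$.

In every case $g$ normalizes~$P$. But a power of $ab$ conjugates $a$ to~$b$, so $b\in V/Z$, which is absurd. Therefore $P$ is normal,
and $G=G_0$.

\vspace*{2ex}
\textbf{Part (vi): minimal norm and density}

For polynomials over $\kb$, write $f\approx g$ if $f+g=y^2+y$ for some $y\in\kb[t]$. Thus $f^2\approx f$, and constants are equivalent
to~$0$. A polynomial $x$ with $x^3\approx t^{q+1}$ gives a vector of norm $\deg x$, which lies in $N$ if that degree is even.

For $n=7$ put $z=t^4+t$ and
\be
x=z^{11}+t^2.
\label{x44}
\ee
Then
\[
x^3=z^{33}+z^{22}t^2+z^{11}t^4+t^6\approx z^{33}+z^{11}(t+t^4)+t^3\approx z^{33}+z^3+t^3.
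\]
Also
\[
z^{33}=t^{132}+t^{129}+t^{36}+t^{33}\approx t^{129}+t^9,\qquad z^3=t^{12}+t^9+t^6+t^3\approx t^9+t^3 .
\]
So $x^3\approx t^{129}$, and $N$ has a vector of norm $44=2\chi$. By (iii) the discriminant of $N$ is $4^2\cdot2^{292}=2^{296}$. Its center
density is $(44/4)^{128}/2^{148}$, which is~(\ref{delta}).

Now let $n=ml$ with $l$ odd and $m>1$. Put $R=\sum_{j=0}^{m-1}t^{2^{jl}}$ and $x=R^{(2^l+1)/3}$. Since $R^{2^l}=R+t+t^q$, we get
\[
x^3=R^2+tR+t^qR\approx mt+\sum_{j=0}^{m-1}t^{2^{jl}+1}+\sum_{j=1}^{m}t^{2^{jl}+1}\approx t^{q+1}+(m+1)t .
\]
Replace $t$ by $t+b$, where $b\in\kb$ satisfies $b^q+b^{1/q}=m+1$. This removes the linear term. The degree of $x$ is $2^{n-l}(2^l+1)/3$,
which is even and equals $(1+2^{-l})q/3$.~~$\Box$

\vspace*{2ex}
\textbf{Remarks and questions.}
For $n=6$, part (iv) describes the lattice of rank $128$ as follows. Start from the Barnes-Wall lattice. Apply $\phi^{-1}$ to the components
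of the orbits of $5$, $9$ and~$17$, halve the components of $13$ and~$21$, and leave the component of~$1$ alone. The result contains the
Barnes-Wall lattice with index~$2^{68}$, and has discriminant group $(\Z/2)^{72}\times(\Z/4)^{24}$. It has exactly $76677120$ automorphisms.
The $2940$ orbits of minimal vectors found in~\cite{E3} are therefore orbits of the full automorphism group.

The hypothesis $n\geq4$ in (v) cannot be dropped. For $n\leq3$ the lattice $N$ is itself similar to a Barnes-Wall lattice, and has more automorphisms.

For odd $n$, the height formula gives every vector outside $N$ norm at least $2\chi-1=(q+1)/3$, and the point $(t^{(q+1)/3},0)$ attains this.
So (\ref{disc}) determines the center density $((q+1)/12)^q\Delta^{-1/2}$ of the full lattice $M$ for every odd~$n$. For the narrow lattice,
the integers $n$ whose odd proper divisors all lie below a given bound have density zero. Part (vi) thus shows that the ratio of the minimal norm
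to $2\chi$ tends to~$1$ along a set of density~$1$. It gives nothing when $n$ is a power of~$2$, and only the bound $q/2$ when $n$ is an odd prime.
Does the ratio tend to~$1$ for those $n$ too? Is there a vector of norm $86$ when $n=8$? And can the description~(\ref{MB}) be used to count minimal
vectors, either to recover the kissing number of~\cite{E3} without a search or to find the one in dimension~$256$?

\end{document}
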